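\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\cN}{\mathcal{N}}

\title{Considerate and Partition Equilibria in\\ Asymmetric Resource Selection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Partition equilibria resist weakly improving deviations by fixed
  teams, and considerate equilibria resist such deviations by cliques
  of a social network that do not harm their neighbors. Both exist in
  symmetric resource selection games with strictly increasing
  delays. We study games in which players differ in the resources they
  can use and in the delays they experience.

  We prove that every singleton congestion game with strictly
  increasing delays, even with player-specific constants, has for
  every partition a state that is both a partition equilibrium and a
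  strong equilibrium. This follows from an existence theorem for
  considerate equilibria that also covers all triangle-free networks
  and contains the theorems for symmetric games. For arbitrary
  player-specific delays, partition equilibria exist whenever each
  team can be placed on distinct resources. All these states can be
  computed in polynomial time. In contrast, for general networks
  considerate equilibria can fail to exist even with identical linear
  delays, and deciding their existence is $\Sigma_2^p$-complete.
\end{abstract}

\section{Introduction}

A Nash equilibrium protects an outcome against one player at a
time. When players can talk to each other, one would like protection
against groups as well. A \emph{strong equilibrium}~\cite{Aumann59}
excludes group deviations in which all members gain. A
\emph{super-strong equilibrium} also excludes those in which some
members gain and the others are indifferent. The second requirement is
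natural, since nothing stops a player from doing a favor that costs
nothing. It is also very demanding, and cannot be met even by three
players who choose between two identical machines.

Two proposals restore existence by taking into account who knows
whom. In a \emph{partition equilibrium}, due to Feldman and
Tennenholtz~\cite{Feldman09}, the players are divided into teams, and
only teams deviate. In a \emph{considerate equilibrium}, due to
Hoefer, Penn, Polukarov, Skopalik and V\"ocking~\cite{Hoefer11}, the
players form a social network. Any clique may deviate, provided that
it harms none of its neighbors. The first concept is the special case
of the second in which the network consists of disjoint cliques.

Both concepts have been tested on \emph{resource selection games
  (RSG)}, where each player picks one resource and suffers a delay
that increases with its load. Anshelevich, Caskurlu and
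Hate~\cite{Anshelevich13} proved that partition equilibria exist in
symmetric RSGs, and Hoefer et al.\ extended this to considerate
equilibria on every network. These proofs treat the players as
interchangeable. In applications, however, a job runs only on some
machines, and a client prefers nearby servers. Nash and strong
equilibria survive such differences~\cite{Milchtaich96,Konishi97}. In
this paper we ask whether stability based on social structure does as
well.

\subsection{Our Results}

All delays are strictly increasing, and each player has its own set of
accessible resources. It turns out that partition equilibria are very
robust against asymmetry, while considerate equilibria are not.

Our main existence result is Theorem~\ref{thm:exist} in
Section~\ref{sec:exist}. It applies if the delays consist of a common
congestion term and a player-specific constant. It also applies to
player-specific delays on which neighbors agree. In both cases it
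yields, in polynomial time, a state that is a Nash equilibrium and a
considerate equilibrium, provided that the network has no
\emph{critical pair} of players. This local condition holds for every
partition, for every triangle-free network, and for every network in a
symmetric game. Hence the theorem contains the existence results
of~\cite{Anshelevich13} and~\cite{Hoefer11}, and it gives partition
equilibria in all singleton congestion games with player-specific
constants. The proof first fixes a family of Nash equilibria that is
closed under moving players along chains of indifference. It then runs
a local search within this family, without enumerating cliques.

In Section~\ref{sec:teams} we make no assumption on the delays beyond
strict monotonicity. These games need not have a potential, and
teammates may disagree about everything. We show that a partition
equilibrium exists, and can be found in polynomial time, if the
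members of each team can be placed on distinct resources. With
unrestricted access this covers all teams of size at most the number
of resources. We leave open the case in which large teams and
arbitrary player-specific delays occur together.

Section~\ref{sec:complexity} shows that the theorem of Hoefer et al.\
does not extend to asymmetric games. We give a game with eleven
players, identical linear delays and cliques of size at most three
that has no considerate equilibrium. For identical linear delays,
deciding existence is $\Sigma_2^p$-complete.

\subsection{Related work}

The closest work on asymmetric games is by Caskurlu, Ekici and
Kizilkaya~\cite{Caskurlu20}. For restricted access and
\emph{identical} resources, they show that some state is a Nash
equilibrium, a partition equilibrium and Pareto optimal. Our proof
recovers this result. The same authors show that existence fails in
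symmetric games when partitions are replaced by laminar
families~\cite{Caskurlu19}. We know of no earlier result on
considerate equilibria in asymmetric games. Player-specific delays
were introduced by Milchtaich~\cite{Milchtaich96}, and player-specific
constants are studied in~\cite{Mavronicolas07}.

In coalitional congestion games a team minimizes the total cost of its
members, so every equilibrium is a partition equilibrium. Such
equilibria exist for linear delays~\cite{Fotakis08} and in singleton
games with convex delays~\cite{Hayrapetyan06,TranThanh11}, but not in
general~\cite{Kuniavsky14}. Harks, Klimm and Peis~\cite{Harks14} prove
existence for teams with polymatroid strategy spaces and team-specific
convex delays. An increasing transformation makes all delays convex,
so their theorem can be used to obtain the existence of partition
equilibria when teammates share their delay functions. This argument
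does not cover teammates with different delays or overlapping cliques,
and we do not use it.

We build on several earlier ideas. The distinction between high and
low resources, and a potential that counts neighbors on the same
resource and breaks ties by delays, are from~\cite{Hoefer11}. Chains
of moves appear in~\cite{Caskurlu20}. Teams on distinct resources are
considered, for common delays, in~\cite{Kuniavsky14}. Our processes
that lower quotas are in the spirit of multi-item
auctions~\cite{Demange86}.

\section{Preliminaries and Initial Results}

An RSG has a set $N$ of $n$ players and a set $R$ of $m$
resources. Player $i$ has a non-empty \emph{access set} $S_i \subseteq
R$ and a strictly increasing, integer-valued \emph{delay function}
$d_{i,r}$ for each resource $r$. These functions are given by their
values at $1,\dots,n$. To avoid boundary cases, we extend them with
slope one to all integers. A \emph{state} $s$ assigns a resource $s_i
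\in S_i$ to each player. The \emph{load} $\ell_r(s)$ is the number of
players on $r$, and the \emph{cost} of $i$ is $c_i(s) =
d_{i,s_i}(\ell_{s_i}(s))$.

The delays are \emph{separable} if $d_{i,r}(k) = \delta_r(k) +
\alpha_{i,r}$ for functions $\delta_r$ and constants
$\alpha_{i,r}$. Singleton congestion games are the case $\alpha = 0$,
and such a game is \emph{symmetric} if $S_i = R$ for all $i$. The
delays are \emph{identical} if $d_{i,r}$ depends on neither $i$ nor
$r$.

A \emph{move} of a coalition $C \subseteq N$ changes only the
resources of its members. It is \emph{improving} if the cost of every
member decreases. It is \emph{weak improving} if the cost of some
member decreases and that of no member increases. In a \emph{Nash
  equilibrium (NE)} no single player has an improving move, and in a
\emph{strong equilibrium (SE)} no coalition has one. Given a partition
of $N$ into \emph{teams}, a \emph{partition equilibrium} is a state in
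which no team has a weak improving move.

A \emph{social network} is an undirected graph $G$ on $N$. We write
$\cN[i]$ for the set consisting of $i$ and its neighbors.

\begin{definition}[Considerate Equilibrium~\cite{Hoefer11}]
  A weak improving move of $C$ is \emph{considerate} if it increases
  the cost of no neighbor of a member of $C$. A state is a
  \emph{considerate equilibrium (CE)} if no clique of $G$ has such a
  move.
\end{definition}

If $G$ is a disjoint union of cliques, the CE are exactly the
partition equilibria for these cliques. The next definition identifies
the obstacle to existence. We say that $i$ can \emph{replace} $j$ if
$S_j \subseteq S_i$ and $d_{i,r} = d_{j,r}$ for all $r \in S_j$.

\begin{definition}[Critical Pair]
  An ordered pair $(i,j)$ of neighbors is \emph{critical} if $i$ and
  $j$ have a common neighbor, $\cN[i] \not\subseteq \cN[j]$, and $i$
  cannot replace $j$.
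\end{definition}

There are no critical pairs if $G$ is triangle-free, if $G$ is a
disjoint union of cliques, or if the game is symmetric.

We first explain why each player uses a single resource. In a general
congestion game, a strategy is a set of resources and a player pays
the sum of their delays. Then even partition equilibria are lost in
very simple symmetric games. The delay values in the following proof
are those of an example in~\cite{Kuniavsky14}.

\begin{proposition}
  There is a symmetric congestion game with identical, strictly
  increasing delays on a series-parallel network, together with a
  partition, that has no partition equilibrium.
\end{proposition}

\begin{proof}
  Take three pairs of parallel links in series, with delays
  $0,12,16,18$ for loads $1,2,3,4$. The teams are $\{1,2,3\}$ and
  $\{4\}$. If player 4 has no improving move, then in each pair it
  shares its link with at most one other player. Hence players 1, 2
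  and 3 pay at least 12 per pair, and at least 36 in total. Now, in
  pair $t$, let player $t$ take the link not used by player 4, and let
  the other two join player 4. Each of the three then pays 32. \qed
\end{proof}

\section{Existence}
\label{sec:exist}

In this section we prove our main existence theorem.

\begin{theorem}
  \label{thm:exist}
  Consider an RSG and a social network without critical pairs, and
  suppose that
  \begin{itemize}
  \item[(a)] the delays are separable, or
  \item[(b)] any two neighbors have the same delay functions.
  \end{itemize}
  Then a state that is both an NE and a CE exists and can be computed
  in polynomial time. In case (a), this state is also an SE.
\end{theorem}

\begin{corollary}
  In every RSG with separable delays and for every partition into
  teams, a state that is both a partition equilibrium and an SE can be
  computed in polynomial time.
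\end{corollary}

We begin by describing the family of states in which we search. Take a
state $s^0$, an integer \emph{quota} $q_r$ for each resource, and a
set $T \subseteq R$. Define the \emph{budget} and the \emph{list} of
player $i$ by
\[
  \theta_i = d_{i,s^0_i}(q_{s^0_i}) \quad\text{and}\quad
  L_i = \{s^0_i\} \cup \{ r \in S_i \cap T \mid d_{i,r}(q_r) = \theta_i \} \enspace .
\]
We call $(s^0,q,T)$ a \emph{frame} if the following conditions hold.
\begin{description}
\item[(F1)] The load of $r$ in $s^0$ is $q_r$ if $r \notin T$, and it
  is $q_r$ or $q_r - 1$ if $r \in T$.
\item[(F2)] $d_{i,r}(q_r+1) > \theta_i$ for all $i$ and $r \in S_i$.
\item[(F3)] $d_{i,r}(q_r) \ge \theta_i$ for all $i$ and $r \in S_i
  \cap T$, with strict inequality if $s^0_i \notin T$.
\item[(F4)] Each connected component $K$ of $G$ has functions
  $\gamma_r$, $r \in R$, and numbers $u_i$, $i \in K$, such that
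  $d_{i,r}(k) \ge u_i + \gamma_r(k)$ for all $i \in K$, $r \in S_i$
  and $k$, with equality whenever $r \in L_i$.
\end{description}

\begin{lemma}
  \label{lem:frame}
  In cases (a) and (b), a frame and the functions $\gamma_r$ can be
  computed in polynomial time. In case (a), all components have the
  same functions $\gamma_r$.
\end{lemma}

\begin{proof}
  \emph{Case (a).} By a minimum-cost flow computation, find a state
  $s^0$, with loads $\ell_r$, that minimizes Rosenthal's
  potential~\cite{Rosenthal73}
  \[
    \sum_{r \in R} \sum_{k=1}^{\ell_r} \delta_r(k) + \sum_{i \in N} \alpha_{i,s^0_i} \enspace .
  \]
  Form a digraph on $R$ and one more vertex $t$. For each $i$ and $r
  \in S_i \setminus \{s^0_i\}$, it has an arc from $s^0_i$ to $r$ of
  length $\alpha_{i,r} - \alpha_{i,s^0_i}$. For each $r$, it has an
  arc from $r$ to $t$ of length $\delta_r(\ell_r+1)$ and an arc from
  $t$ to $r$ of length $-\delta_r(\ell_r)$. The cycles $t \to r \to t$
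  have positive length. Every other simple cycle describes a
  reassignment of players that changes the potential by its length. So
  there is no negative cycle, and the distances $p_r$ from $r$ to $t$
  satisfy
  \[
    \delta_r(\ell_r) \le p_r \le \delta_r(\ell_r+1)
    \quad\text{and}\quad
    u_i := \alpha_{i,s^0_i} + p_{s^0_i} \le \alpha_{i,r} + p_r \text{ for } r \in S_i \enspace .
  \]
  Let $\gamma_r = \delta_r - p_r$, let $q_r$ be the largest integer
  with $\gamma_r(q_r) \le 0$, and let $T = \{ r \mid \gamma_r(q_r) = 0
  \}$. Then (F1) holds, and
  \[
    d_{i,r}(k) = \alpha_{i,r} + p_r + \gamma_r(k) \ge u_i + \gamma_r(k) \enspace ,
  \]
  with equality for $r = s^0_i$. Thus $\theta_i \le u_i$, with
  equality exactly if $s^0_i \in T$. This gives (F2) and (F3). For $r
  \in L_i \cap T$ we have $u_i \le \alpha_{i,r} + p_r = d_{i,r}(q_r) =
  \theta_i \le u_i$, which completes (F4).

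  \emph{Case (b).} Condition (F4) holds with $u_i = 0$ and the common
  delay functions of the component. For the other conditions, we
  maintain a state $s$ and quotas $q_r \ge \ell_r(s)$ such that the
  budgets $\theta_i = d_{i,s_i}(q_{s_i})$ satisfy (F2). Initially all
  quotas are $n$, and each player $i$ picks a resource in $S_i$ that
  minimizes $d_{i,r}(n)$.

  The \emph{slack} of $r$ is $q_r - \ell_r(s)$. For each player $i$
  and each $r \in S_i \setminus \{s_i\}$ with $d_{i,r}(q_r) \le
  \theta_i$, draw an arc from $s_i$ to $r$. The arc is \emph{strict}
  if this inequality is strict. To \emph{shift} along a simple path or
  cycle means to move the players of its arcs. Let $T$ be the set of
  resources from which a resource with positive slack is reachable,
  possibly by an empty path. We repeatedly apply the first of the
  following steps that is applicable.
  \begin{enumerate}
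  \item If a strict arc ends in $T$, extend it to a simple cycle or to
    a simple path ending at a resource with positive slack, and shift
    along it.
  \item If a simple path leads from a resource with slack 0 to one
    with slack at least 2, shift along it.
  \item If a resource $b$ has slack at least 2, let $Z$ be the set of
    resources from which $b$ is reachable, and decrease all quotas in
    $Z$ by one.
  \end{enumerate}
  Shifts respect the quotas and increase no budget, so they preserve
  (F2). In step 3, all resources of $Z$ have positive slack, because
  step 2 does not apply. Consider a player $i$ and a resource $r \in
  S_i \cap Z$ just before this step. If $s_i \notin Z$, then
  $d_{i,r}(q_r) > \theta_i$, since no arc enters $Z$. If $s_i \in Z$,
  then $d_{i,r}(q_r) \ge \theta_i$, since step 1 does not apply, and
  the step strictly decreases $\theta_i$. In both cases (F2) is
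  preserved.

  Step 3 occurs at most $nm$ times. Step 1 decreases a budget, and
  each budget takes at most $nm$ values, so it occurs at most $n^2m$
  times. Step 2 decreases the sum of the squared slacks, so it occurs
  at most $n^2m$ times in a row. At the end all slacks are at most
  one, which gives (F1). No strict arc ends in $T$ and no arc enters
  $T$ from outside, which gives (F3). \qed
\end{proof}

Fix a frame. A state $s$ is \emph{admissible} if $s_i \in L_i$ for all
$i$ and its loads are as in (F1). By (F3), $L_i = \{s^0_i\}$ if $s^0_i
\notin T$, and $L_i \subseteq T$ otherwise. In an admissible state we
have $c_i(s) \le \theta_i$. By (F1)--(F3), a player who moves alone
pays at least $\theta_i$. Hence every admissible state is an NE.

In an admissible state $s$, a resource $r \in T$ is \emph{high} if its
load is $q_r$, and \emph{low} if its load is $q_r-1$. A \emph{chain}
consists of distinct resources $r_0,\dots,r_k$ and players
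$i_1,\dots,i_k$, where $k \ge 1$, the resources $r_0,\dots,r_{k-1}$
are high, $r_k$ is low, and
\[
  s_{i_t} = r_{t-1} \quad\text{and}\quad r_t \in L_{i_t} \qquad \text{for } t = 1,\dots,k \enspace .
\]
To \emph{execute} the chain, we move each $i_t$ to $r_t$. The result
is again admissible.

Let $\nu_i(r)$ be the number of neighbors of $i$ on $r$ in $s$. With
the functions $\gamma$ of the component of $i$, define the rank
\[
  \rho_i(r) = |\{ r' \in R \mid \gamma_{r'}(q_{r'}-1) \le \gamma_r(q_r-1) \}| \in \{1,\dots,m\} \enspace .
\]
A chain is \emph{useful} if $\cN[i_1] \subseteq \dots \subseteq
\cN[i_k]$ and
\begin{equation}
  \label{eq:useful}
  m\,\nu_{i_1}(r_0) - \rho_{i_1}(r_0) > m\,\nu_{i_k}(r_k) - \rho_{i_k}(r_k) \enspace .
\end{equation}
The first condition makes its players a clique, so they all have the
same ranks. Our algorithm is the following.
\begin{enumerate}
\item Compute a frame and set $s = s^0$.
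\item While $s$ has a useful chain, execute one.
\item Output $s$.
\end{enumerate}

\begin{lemma}
  \label{lem:time}
  The algorithm can be implemented in polynomial time.
\end{lemma}

\begin{proof}
  Let $\mu(s)$ be the number of edges of $G$ whose endpoints share a
  resource, and let
  \[
    \Phi(s) = m\,\mu(s) - \sum_{i \in N} \rho_i(s_i) \enspace .
  \]
  Consider a useful chain. Let $A_t$ be the set of players on $r_t$
  that do not belong to the chain. Executing the chain changes $\mu$
  by
  \[
    \sum_{t=1}^k \bigl( |\cN[i_t] \cap A_t| - |\cN[i_t] \cap A_{t-1}| \bigr)
    \le |\cN[i_k] \cap A_k| - |\cN[i_1] \cap A_0|
    = \nu_{i_k}(r_k) - \nu_{i_1}(r_0) \enspace ,
  \]
  where we used $\cN[i_t] \subseteq \cN[i_{t+1}]$. The sum of the
  ranks changes by $\rho_{i_k}(r_k) - \rho_{i_1}(r_0)$. By
  (\ref{eq:useful}), the integer $\Phi$ decreases, so there are
  $O(n^2m)$ iterations.

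  To find a useful chain, form a digraph on the players on high
  resources, with an arc from $i$ to $j$ if $s_j \in L_i$ and $\cN[i]
  \subseteq \cN[j]$. Search for players $i,j$ and a low resource $b
  \in L_j$ such that $j$ is reachable from $i$, possibly with $j = i$,
  and (\ref{eq:useful}) holds for $(i_1,r_0,i_k,r_k) =
  (i,s_i,j,b)$. Every useful chain gives such a triple. Conversely,
  choose a triple and a path from $i$ to $j$ of minimum length. If a
  later player $i'$ on the path were on $s_i$, then $\nu_{i'}(s_i) \ge
  \nu_i(s_i)$, and we could start from $i'$. If two later players
  shared a resource, the predecessor of the first would have an arc to
  the second. So the players on the path are on distinct resources,
  and together with $b$ they form a useful chain. \qed
\end{proof}

\begin{lemma}
  \label{lem:main}
  If there are no critical pairs, then every admissible state without
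  useful chains is a CE.
\end{lemma}

\begin{proof}
  Suppose that a clique $C$ has a considerate weak improving move from
  such a state $s$ to a state $s'$. Let $\ell_r$ and $\ell'_r$ be the
  loads, and let $x_r$ and $x'_r$ be the numbers of members of $C$ on
  $r$, in $s$ and $s'$. We use the functions $\gamma$ of the component
  that contains $C$. The total cost of $C$ decreases, so (F4) implies
  \begin{equation}
    \label{eq:delta}
    \Delta := \sum_{r \in R} \bigl( x'_r \gamma_r(\ell'_r) - x_r \gamma_r(\ell_r) \bigr) < 0 \enspace .
  \end{equation}
  We will show that $\Delta \ge 0$.

  Let $U$ and $W$ be the sets of resources whose load increases and
  decreases, respectively. Let $H$ be the set of high resources in
  $s$. A member $i$ who enters $b \in U$ pays at most $\theta_i$, so
  $\ell'_b \le q_b$ by (F2). Hence $b$ is low in $s$, and $\ell'_b =
  \ell_b + 1 = q_b$. It follows that $|W| \le |U|$, with equality only
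  if each load in $W$ decreases by exactly one.

  Now let $i$ be a member whose resource $r = s'_i$ lies in $U \cup (H
  \setminus W)$. Then $r \in T$ and $\ell'_r = q_r$, so
  \[
    \theta_i \le d_{i,r}(q_r) = c_i(s') \le c_i(s) \le \theta_i \enspace .
  \]
  Equality holds throughout. By (F3), we get $r \in L_i$ and $s_i \in
  T$. Since $c_i(s) = \theta_i$, we even have $s_i \in H$.

  We trace the members on $U$ backwards. For each $r \in H \setminus
  W$ we have $x_r = x'_r$, so we can fix a bijection from the members
  on $r$ in $s$ to the members on $r$ in $s'$. Start with any member
  who is on $U$ in $s'$. As long as the current member is on $H
  \setminus W$ in $s$, pass to its image under the bijection. This map
  is injective, and no starting member is an image. We therefore
  obtain disjoint finite sequences, each ending with a member who is
  on $H \cap W$ in $s$. For $a \in H \cap W$ and $b \in U$, let
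  $f_{ab}$ be the number of sequences that start at $b$ and end at
  $a$. Then
  \begin{equation}
    \label{eq:flow}
    \sum_a f_{ab} = x_b + 1 \quad\text{and}\quad \sum_b f_{ab} \le x_a \enspace .
  \end{equation}

  We claim that $f_{ab} > 0$ implies
  \begin{gather}
    \gamma_a(q_a) = \gamma_b(q_b) \quad\text{and}\quad x_a \le x_b + 1 \enspace , \label{eq:count} \\
    \gamma_a(q_a-1) \ge \gamma_b(q_b-1) \quad\text{if } x_a = x_b + 1 \ge 2 \enspace . \label{eq:tie}
  \end{gather}
  Reverse one of the $f_{ab}$ sequences and delete closed subwalks.
  This gives a chain from $r_0 = a$ to $r_k = b$ with all players in
  $C$. Take a shortest such chain. By (F4), $\gamma_r(q_r)$ is
  constant on each list, and thus along the chain. This proves the
  claim if $x_a = 1$, so assume $x_a \ge 2$.

  Consider two consecutive players $i = i_t$ and $j = i_{t+1}$. They
  are neighbors, and a member of $C$ on $a$ other than $i_1$ is a
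  common neighbor. If $i$ could replace $j$, then $r_t \in L_i$ and
  $r_t, r_{t+1} \in L_j$ would imply $r_{t+1} \in L_i$, and there
  would be a shorter chain. Since $(i,j)$ is not critical, we conclude
  that $\cN[i] \subseteq \cN[j]$. The chain is not useful, so it
  violates (\ref{eq:useful}). As ranks differ by less than $m$, we get
  the middle inequality in
  \[
    x_a - 1 \le \nu_{i_1}(a) \le \nu_{i_k}(b) \le x_b \enspace .
  \]
  The first inequality holds because $C$ is a clique. The last holds
  because the move would harm any neighbor of $i_k$ on $b$ outside
  $C$. If $x_a = x_b+1$, then all three are equalities, and the
  failure of (\ref{eq:useful}) means that the rank of $a$ is at least
  the rank of $b$. This proves the claim.

  Combining (\ref{eq:flow}) and (\ref{eq:count}) yields
  \[
    |U| = \sum_{a,b} \frac{f_{ab}}{x_b+1} \le \sum_{a,b} \frac{f_{ab}}{x_a}
    \le |H \cap W| \le |W| \le |U| \enspace .
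  \]
  So equality holds everywhere. In particular, every $a \in W$ is high
  in $s$, loses exactly one player, and satisfies $\sum_b f_{ab} =
  x_a$. Moreover, $x_a = x_b+1$ whenever $f_{ab} > 0$. Therefore,
  \begin{align*}
    \Delta &= \sum_{b \in U} \bigl( (x_b+1)\gamma_b(q_b) - x_b\gamma_b(q_b-1) \bigr)
            - \sum_{a \in W} \bigl( x_a\gamma_a(q_a) - (x_a-1)\gamma_a(q_a-1) \bigr) \\
           &= \sum_{a,b} \frac{f_{ab}}{x_a}\, x_b \bigl( \gamma_a(q_a-1) - \gamma_b(q_b-1) \bigr) \ge 0 \enspace ,
  \end{align*}
  by (\ref{eq:count}) and (\ref{eq:tie}). This contradicts
  (\ref{eq:delta}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exist}]
  By Lemmas~\ref{lem:frame}--\ref{lem:main}, the algorithm finds an NE
  that is a CE in polynomial time. An improving move from an NE
  increases no load, since a member entering such a resource would
  also gain by moving alone. So it leaves all loads unchanged. In case
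  (a), the functions $\gamma_r$ are the same for all players, and by
  (F4) such a move cannot decrease the total cost of the coalition.
  Hence the output is an SE. \qed
\end{proof}

If the delays are identical, we can take all $\gamma_r$ equal to the
delay function. The proof of Lemma~\ref{lem:main} then also applies to
$C = N$. Indeed, $f_{ab} > 0$ gives $\gamma_a(q_a) = \gamma_b(q_b)$
and hence $q_a = q_b$. Since $x_a = q_a$ and $x_b = q_b-1$, both
(\ref{eq:count}) and (\ref{eq:tie}) hold. So the output is also Pareto
optimal, which recovers the theorem of~\cite{Caskurlu20}.

\section{Small Teams}
\label{sec:teams}

We now allow arbitrary player-specific delays. The costs of teammates
can then no longer be compared by means of (F4). Instead, we keep
teammates apart, even if some of them would prefer to share a
resource. The resulting state need not be an NE. A \emph{placement} of
a team $C$ is an injective map $\sigma \colon C \to R$ with $\sigma(i)
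\in S_i$ for all $i \in C$.

\begin{theorem}
  \label{thm:teams}
  Consider any RSG and a partition in which every team has a
  placement. Then a partition equilibrium exists and can be computed
  in polynomial time.
\end{theorem}

Given weights $w_{i,r}$, a placement $\tau$ \emph{dominates} $\sigma$
if $w_{i,\tau(i)} \le w_{i,\sigma(i)}$ for all $i \in C$, with strict
inequality at least once. A placement is \emph{efficient} if no
placement dominates it. It remains efficient if we raise the weights
of resources that it does not use.

\begin{lemma}
  \label{lem:update}
  Let $\sigma$ be efficient for $w$, and let $w'$ arise from $w$ by
  strictly decreasing all weights of one resource $r$. Then we can
  find in polynomial time a placement $\tau$ that is efficient for
  $w'$, satisfies $w'_{i,\tau(i)} \le w'_{i,\sigma(i)}$ for all $i$,
  and uses only resources in $\sigma(C) \cup \{r\}$.
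\end{lemma}

\begin{proof}
  Among the placements with $w'_{i,\tau(i)} \le w'_{i,\sigma(i)}$ for
  all $i$, let $\tau$ minimize the total weight under $w'$ and,
  subject to this, the number of members that move. This is a
  minimum-weight matching problem, and $\tau$ is efficient for $w'$.

  Suppose that $\tau(i_1) \notin \sigma(C) \cup \{r\}$. Define
  $i_2,i_3,\dots$ by $\tau(i_{j+1}) = \sigma(i_j)$, until we reach a
  member $i_k$ with $\sigma(i_k) \notin \tau(C)$. For each $j$, moving
  only $i_1,\dots,i_j$ from $\sigma$ to $\tau$ gives a placement
  $\sigma_j$. If $\sigma(i_j) = r$ for some $j$, then $\sigma_j$
  dominates $\sigma$ under $w$, because $i_j$ strictly gains. This is
  impossible, so $w$ and $w'$ agree on all resources involved. Then
  $\sigma_k$ is at least as good as $\sigma$ for every member, and by
  efficiency all of $i_1,\dots,i_k$ are indifferent. Undoing their
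  moves in $\tau$ keeps the total weight and moves fewer members, a
  contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:teams}]
  We maintain a placement $\sigma$ for each team $C$, which together
  form a state $s$, and quotas $q_r \ge \ell_r(s)$. The weights of
  team $C$ are
  \[
    w_{i,r} =
    \begin{cases}
      d_{i,r}(q_r) & \text{if } r \in \sigma(C), \\
      d_{i,r}(q_r+1) & \text{otherwise.}
    \end{cases}
  \]
  The invariant is that each placement is efficient for these
  weights. It holds initially if all quotas are $n$ and each team
  minimizes $\sum_{i \in C} d_{i,\sigma(i)}(n)$. While some resource
  $r$ has $\ell_r(s) < q_r$, we pick such an $r$. For the teams that
  do not use $r$, let $w'$ be obtained from $w$ by setting $w'_{i,r} =
  d_{i,r}(q_r)$. We then apply one of two steps.
  \begin{enumerate}
  \item If some team does not use $r$ and its placement is not
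    efficient for $w'$, replace this placement by the one from
    Lemma~\ref{lem:update}.
  \item Otherwise, decrease $q_r$ by one. This decreases the weights
    at $r$ of each team that uses $r$. Update the placements of these
    teams by Lemma~\ref{lem:update}.
  \end{enumerate}
  The condition in step 1 holds exactly if the placement $\tau$ from
  the lemma dominates $\sigma$ under $w'$. Then $\tau$ uses $r$, since
  otherwise it would dominate $\sigma$ under $w$. So the team enters
  $r$ and vacates exactly one resource, which respects the quotas. Its
  new weights are $w'$ with the vacated resource raised, so $\tau$ is
  efficient for them. The weights of the other teams do not change.

  In step 2, a team that does not use $r$ gets the weights $w'$, for
  which its placement is efficient. A team that uses $r$ keeps its set
  of resources and is efficient by the lemma. Thus the invariant is
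  preserved. The values $d_{i,s_i}(q_{s_i})$ never increase, and step
  1 decreases one of them. Hence step 1 occurs at most $n^2m$ times,
  and step 2 at most $nm$ times.

  At the end, all loads equal the quotas. So $w_{i,r}$ is the cost of
  $i$ if it is the only member of its team on $r$ and the other teams
  do not move. Suppose that a team has a weak improving move to $s'$,
  in which members may share resources. Every member $i$ satisfies
  \[
    w_{i,s'_i} \le c_i(s') \le w_{i,s_i} \enspace ,
  \]
  and the first inequality is strict if $i$ shares $s'_i$ with a
  teammate. Let $i_0$ be a member whose cost decreases. Define
  $i_{j+1}$ as the member with $s_{i_{j+1}} = s'_{i_j}$. Stop at the
  first $i_k$ for which $s'_{i_k}$ is unused by the team in $s$, or
  equals $s_{i_j}$ for some $j \le k$.

  If $s'_{i_k}$ is unused or $j = 0$, moving only $i_0,\dots,i_k$
  gives a placement that dominates the current one. If $j \ge 1$, then
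  $i_k$ shares $s'_{i_k}$ with $i_{j-1}$ in $s'$, so
  $w_{i_k,s'_{i_k}} < w_{i_k,s_{i_k}}$. Then moving only
  $i_j,\dots,i_k$ gives a dominating placement. Both cases contradict
  the invariant. \qed
\end{proof}

\section{Complexity}
\label{sec:complexity}

We now show that critical pairs can destroy all considerate
equilibria, including those that are not NE. Throughout this section
the delays are identical, $d_{i,r}(k) = k$.

\begin{theorem}
  \label{thm:none}
  There is an RSG with eleven players, six resources and identical
  linear delays, together with a social network whose cliques have
  size at most three, that has no CE.
\end{theorem}

\begin{proof}
  The resources of the game $\Gamma$ are the cells $(i,j)$ of a grid
  with two rows and three columns. Each cell $r$ has a \emph{resident}
  $g_r$ with access only to $r$. In addition, there are two row
  players $A_1,A_2$ and three column players $B_1,B_2,B_3$. Player
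  $A_i$ has access to the cells of row $i$, and $B_j$ to the cells of
  column $j$. The network is the union of the six triangles
  \[
    \{ g_{(i,j)},\, A_{3-i},\, B_j \}, \qquad i \in \{1,2\},\ j \in \{1,2,3\} \enspace .
  \]
  It is tripartite, so its cliques have size at most three.

  Only five players can move, so in every state some cell $h = (i,j)$
  is used by its resident alone. Player $A_i$ is on a cell $r =
  (i,j')$ with $j' \ne j$. The only neighbors of $g_h$ are $A_{3-i}$
  and $B_j$.

  If $r$ has load at least three, then $A_i$ gains by moving to
  $h$. This harms only $g_h$, who is not a neighbor of $A_i$.

  Otherwise $r$ holds only $g_r$ and $A_i$. Then $B_{j'}$ is on the
  other cell $a = (3-i,j')$ of its column. Let the clique $\{g_a, A_i,
  B_{j'}\}$ move $A_i$ to $h$ and $B_{j'}$ to $r$. Both players paid
  at least two and now pay two, and $g_a$ gains. Again only $g_h$ is
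  harmed, and it has no neighbor in the clique. \qed
\end{proof}

The same two moves remain available if we add new players, new
resources, and edges with at least one new endpoint. In any such
extension of $\Gamma$, a state in which some cell is used only by its
resident is not a CE. We use this to determine the complexity of the
existence problem.

\begin{theorem}
  \label{thm:hard}
  Deciding whether an RSG with a social network has a CE is
  $\Sigma_2^p$-complete, and deciding whether a given state is a CE is
  coNP-complete. Both statements hold even for identical linear delays
  and access sets of size at most four.
\end{theorem}

\begin{proof}
  A clique and its move can be checked in polynomial time, which gives
  membership in both classes. For hardness, let $\varphi(y,z)$ be a
  3-CNF formula on two sets of variables. It is $\Sigma_2^p$-complete
  to decide whether there is an assignment to $y$ for which
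  $\varphi(y,\cdot)$ is unsatisfiable~\cite{Stockmeyer76,Wrathall76}.

  We form a sequence of \emph{stages} $1,\dots,L$, each of which is a
  set of literals. There is a \emph{variable stage} $\{y_j, \neg
  y_j\}$ for each variable in $y$, and a \emph{clause stage} for each
  clause of $\varphi$. We extend $\Gamma$ by resources $a_0,\dots,a_L$
  and by a resource $b_{t,\lambda}$ for each literal $\lambda$ of each
  stage $t$. Let $r^* = (1,1)$. The new players are \emph{walkers} and
  \emph{dummies}. Each walker has access to its \emph{home} and to the
  further resources listed below.
  \begin{itemize}
  \item Walker $e_0$ has home $r^*$ and can also use $a_0$.
  \item For $t = 1,\dots,L$, walker $e_t$ has home $a_{t-1}$ and can
    also use every $b_{t,\lambda}$.
  \item Walker $f_{t,\lambda}$ has home $b_{t,\lambda}$ and can also
    use $a_t$.
  \item Each $a_t$, and each $b_{t,\lambda}$ of a clause stage, has
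    one dummy that can use only this resource.
  \item Each variable stage $t$ has one dummy, its \emph{token}, that
    can use the two resources $b_{t,\lambda}$.
  \end{itemize}
  The dummies are isolated in the network. The walkers and $g_{r^*}$
  are pairwise adjacent, except that $f_{t,\lambda}$ and
  $f_{t',\lambda'}$ are not adjacent if $\lambda'$ is the negation of
  $\lambda$. The positions of the tokens define an assignment to $y$,
  in which $\lambda$ is true if the token is on $b_{t,\lambda}$.

  \paragraph{Case 1:} $\varphi(y,\cdot)$ is satisfiable for every
  $y$. We show that no state $s$ is a CE. If $e_0$ is not at home,
  some cell of $\Gamma$ is used only by its resident, and we are
  done. So let $e_0$ be at home. Extend the assignment of the tokens
  to a satisfying assignment, and choose a true literal $\lambda_t$ in
  each stage $t$. Then every $b_{t,\lambda_t}$ holds a dummy.

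  Arrange the resources in layers $\{r^*\}$, $\{a_0\}$,
  $\{b_{1,\lambda}\}_\lambda$, $\{a_1\}$, \dots, $\{a_L\}$. A walker
  who is not at home is in the next layer. Let $h$ be a home whose
  walker is absent, chosen in the earliest possible layer. If there is
  none, let $h = a_L$. All walkers with homes in earlier layers are at
  home, so $h$ holds no walker and at most one dummy.

  Follow the route $r^*, a_0, b_{1,\lambda_1}, a_1, b_{2,\lambda_2},
  \dots$ up to the layer before $h$, and then go to $h$. Each inner
  resource of this route holds exactly its walker and a dummy. Move
  every walker on the route one step forward. These walkers paid at
  least two and now pay at most two. Together with $g_{r^*}$ they form
  a clique, because all $\lambda_t$ are true. The resident $g_{r^*}$
  gains, and the only player who can be harmed is a dummy on
  $h$. Hence $s$ is not a CE.

  \paragraph{Case 2:} $\varphi(y,\cdot)$ is unsatisfiable for some
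  $y$. Place the tokens according to $y$ and all walkers at
  home. Place $A_1,A_2,B_1,B_2,B_3$ on $(1,2)$, $(2,3)$, $(2,1)$,
  $(2,2)$, $(1,3)$, respectively. Call a resource of a variable stage
  \emph{closed} if it does not hold the token. In this state $s$, the
  closed resources and $a_L$ have load one, and all other resources
  have load two.

  Suppose that a clique $C$ has a considerate weak improving move from
  $s$. It contains no dummy, since dummies are isolated and a token
  gains nothing by moving. The walker on a closed resource pays one
  and would pay at least two elsewhere, so it stays. Nobody enters a
  closed resource $b_{t,\lambda}$, since this could only be $e_t$, who
  would harm its neighbor $f_{t,\lambda}$. Finally, no load rises
  above two, since an entering member would be worse off.

  Some member of $C$ gains. It pays two before the move and is alone
  on its resource afterwards. Every resource keeps its resident, its
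  dummy or, if it is closed, its walker. So this member is a resident,
  and the load of its cell decreases. No load in $\Gamma$ increases,
  and hence $e_0$ moves to $a_0$. This forces $e_1$ to move to a
  resource $b_{1,\lambda_1}$ that is not closed, which forces
  $f_{1,\lambda_1}$ to move to $a_1$, and so on. Thus $C$ contains a
  walker $f_{t,\lambda_t}$ for every stage $t$. Since $C$ is a clique,
  no two of the literals $\lambda_t$ are complementary. They agree
  with $y$ in the variable stages and include a literal of every
  clause. So $\varphi(y,\cdot)$ is satisfiable, a contradiction. Hence
  $s$ is a CE.  \medskip

  This proves $\Sigma_2^p$-hardness. If there are no variables $y$,
  the state of Case 2 is a CE exactly if $\varphi$ is unsatisfiable,
  which proves coNP-hardness. \qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{Anshelevich13}
Elliot Anshelevich, Bugra Caskurlu, and Ameya Hate.
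\newblock Partition equilibrium always exists in resource selection games.
\newblock {\em Theory Comput.\ Syst.}, 53(1):73--85, 2013.

\bibitem{Aumann59}
Robert Aumann.
\newblock Acceptable points in general cooperative $n$-person games.
\newblock In {\em Contributions to the Theory of Games IV}, pages 287--324.
  Princeton University Press, 1959.

\bibitem{Caskurlu19}
Bugra Caskurlu, \"Ozg\"un Ekici, and Fatih Erdem Kizilkaya.
\newblock On existence of equilibrium under social coalition structures.
\newblock arXiv:1910.04648, 2019.

\bibitem{Caskurlu20}
Bugra Caskurlu, \"Ozg\"un Ekici, and Fatih Erdem Kizilkaya.
\newblock On singleton congestion games with resilience against collusion.
\newblock arXiv:2011.01791, 2020.

\bibitem{Demange86}
Gabrielle Demange, David Gale, and Marilda Sotomayor.
\newblock Multi-item auctions.
\newblock {\em J. Political Economy}, 94(4):863--872, 1986.

\bibitem{Feldman09}
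Michal Feldman and Moshe Tennenholtz.
\newblock Partition equilibrium.
\newblock In {\em Proc.\ 2nd Intl.\ Symp.\ Algorithmic Game Theory (SAGT)},
  pages 48--59, 2009.

\bibitem{Fotakis08}
Dimitris Fotakis, Spyros Kontogiannis, and Paul Spirakis.
\newblock Atomic congestion games among coalitions.
\newblock {\em ACM Trans.\ Algorithms}, 4(4), 2008.

\bibitem{Harks14}
Tobias Harks, Max Klimm, and Britta Peis.
\newblock Resource competition on integral polymatroids.
\newblock In {\em Proc.\ 10th Intl.\ Conf.\ Web and Internet Economics
  (WINE)}, 2014.

\bibitem{Hayrapetyan06}
Ara Hayrapetyan, {\'E}va Tardos, and Tom Wexler.
\newblock The effect of collusion in congestion games.
\newblock In {\em Proc.\ 38th Symp.\ Theory of Computing (STOC)}, pages
  89--98, 2006.

\bibitem{Hoefer11}
Martin Hoefer, Michal Penn, Maria Polukarov, Alexander Skopalik, and Berthold
  V\"ocking.
\newblock Considerate equilibrium.
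\newblock In {\em Proc.\ 22nd Intl.\ Joint Conf.\ Artificial Intelligence
  (IJCAI)}, pages 234--239, 2011.
\newblock arXiv:1012.1547.

\bibitem{Konishi97}
Hideo Konishi, Michel Le~Breton, and Shlomo Weber.
\newblock Equilibria in a model with partial rivalry.
\newblock {\em J. Econom.\ Theory}, 72(1):225--237, 1997.

\bibitem{Kuniavsky14}
Sergey Kuniavsky and Rann Smorodinsky.
\newblock Equilibrium and potential in coalitional congestion games.
\newblock {\em Theory and Decision}, 76(1):69--79, 2014.

\bibitem{Mavronicolas07}
Marios Mavronicolas, Igal Milchtaich, Burkhard Monien, and Karsten Tiemann.
\newblock Congestion games with player-specific constants.
\newblock In {\em Proc.\ 32nd Intl.\ Symp.\ Mathematical Foundations of
  Computer Science (MFCS)}, 2007.

\bibitem{Milchtaich96}
Igal Milchtaich.
\newblock Congestion games with player-specific payoff functions.
\newblock {\em Games Econom.\ Behav.}, 13(1):111--124, 1996.

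\bibitem{Rosenthal73}
Robert Rosenthal.
\newblock A class of games possessing pure-strategy {N}ash equilibria.
\newblock {\em Intl.\ J. Game Theory}, 2:65--67, 1973.

\bibitem{Stockmeyer76}
Larry Stockmeyer.
\newblock The polynomial-time hierarchy.
\newblock {\em Theoret.\ Comput.\ Sci.}, 3(1):1--22, 1976.

\bibitem{TranThanh11}
Long Tran-Thanh, Maria Polukarov, Archie Chapman, Alex Rogers, and Nicholas
  Jennings.
\newblock On the existence of pure strategy {N}ash equilibria in
  integer-splittable weighted congestion games.
\newblock In {\em Proc.\ 4th Intl.\ Symp.\ Algorithmic Game Theory (SAGT)},
  2011.

\bibitem{Wrathall76}
Celia Wrathall.
\newblock Complete sets and the polynomial-time hierarchy.
\newblock {\em Theoret.\ Comput.\ Sci.}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
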